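\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\gn}{\mathcal{G}_n}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hmu}{\widehat{\mu}}

\begin{document}

\title[Cliques with a matching removed]{A density polynomial Hales--Jewett theorem for cliques with a matching removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $d\meg 2$, every dense family of $d$-uniform hypergraphs contains two nested members whose difference is a
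complete hypergraph with a perfect matching removed. The two-letter case of the density polynomial Hales--Jewett conjecture predicts
the same with nothing removed. We obtain the optimal correlation bound, and we show that the missing matching can also be taken
arbitrarily small compared with the clique.
\end{abstract}

\maketitle


\section{Introduction}

Throughout the paper $d\meg 2$ is a fixed integer and $[n]=\{1,\dots,n\}$. For a finite set $V$ let $K(V)$ be the set of all
$d$-element subsets of $V$. A \textit{$d$-graph} on $V$ is a subset of $K(V)$, and $K(V)$ itself is called a \textit{clique}.
If $G$ is a $d$-graph on $V$ and $X\subseteq V$, then $G[X]=G\cap K(X)$ is the $d$-graph \textit{induced} on $X$. A \textit{matching}
is a $d$-graph with pairwise disjoint edges, and it is a \textit{perfect matching of $X$} if the union of its edges is $X$. We write
$\gn$ for the set of all $d$-graphs on $[n]$. The \textit{density} of a family $A\subseteq\gn$ is $\dens(A)=|A|/|\gn|$.

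The Hales--Jewett Theorem has a density version, due to H. Furstenberg and Y. Katznelson \cite{FK}, and a polynomial version, due to
V. Bergelson and A. Leibman \cite{BL}. Combinatorial proofs of the former were given in \cite{Pol,DKT}, and a primitive recursive bound
has recently been announced in \cite{Sh}. Bergelson \cite{Be} conjectured a common extension of the two results, the \textit{density
polynomial Hales--Jewett conjecture}; see also \cite[\S 6.2]{BR}. For two letters it predicts the following statement, whose case
``$d=2$" was singled out by W. T. Gowers \cite{Go}.
\begin{conj} \label{c1}
For every $0<\delta\mik 1$ and every sufficiently large $n$ the following holds. If $A\subseteq\gn$ has density at least $\delta$,
then there exist $G\in A$ and $X\subseteq[n]$ with $|X|\meg d$ such that $G[X]$ is empty and $G\cup K(X)\in A$.
\end{conj}
We do not settle this conjecture. What we prove, in every degree $d$, is the statement obtained from it by replacing ``empty" with
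``a perfect matching".
\begin{thm} \label{t2}
For every $0<\delta\mik 1$ and every sufficiently large $n$ the following holds. If $A\subseteq\gn$ has density at least $\delta$,
then there exist $G\in A$ and $X\subseteq[n]$ with $|X|\meg 2d$ such that $G[X]$ is a perfect matching of $X$ and $G\cup K(X)\in A$.
\end{thm}
Thus each vertex of $X$ misses exactly one of the $\binom{|X|-1}{d-1}$ edges that Conjecture \ref{c1} asks for. The shape of the
missing set matters here. If the missing edges were allowed to form a clique, then the statement would follow from the pigeonhole
principle applied to a chain of cliques. In Theorem \ref{t2}, as in the conjecture, the difference is determined up to isomorphism by
the single number $m=|X|$. In particular, applied to families defined by the number of edges, the theorem yields the
Furstenberg--S\'{a}rk\"{o}zy Theorem \cite{Fu,Sa,KMF} for the polynomial $\binom{m}{d}-\frac{m}{d}$.

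Theorem \ref{t2} follows from a sharper, probabilistic, statement. Let $dr\mik m\mik n$. Choose a random $m$-element set $X\subseteq [n]$,
a random matching of $r$ edges inside $X$, and a random $G\in\gn$ which induces this matching on $X$, all uniformly. For $A\subseteq \gn$ set
\[ \Lambda_{m,r}(A)=\prob\big(G\in A \text{ and } G\cup K(X)\in A\big). \]
\begin{thm} \label{t3}
Let $\ee>0$, let $m_0\meg 1$ be an integer, and let $F$ be an integer-valued function with $F(R)\meg 3dR$ for every integer $R\meg 1$.
There exists an integer $N$ such that for every $n\meg N$ and every $A\subseteq\gn$ the following hold.
\begin{enumerate}
\item[(a)] There is a multiple $m$ of $d$ with $m_0\mik m\mik N$ and $\Lambda_{m,m/d}(A)\meg \dens(A)^2-\ee$.
\item[(b)] There are $R,r$ with $F(R)\mik N$ and $R<r\mik 2R$ such that $\Lambda_{F(R),r}(A)\meg\dens(A)^2-\ee$.
\end{enumerate}
\end{thm}
Part (a), with $\ee=\delta^2/2$ and $m_0=2d$, gives Theorem \ref{t2}. Since $F$ is arbitrary, part (b) says that the conjecture holds
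up to a set of pairwise disjoint edges whose size is bounded by any prescribed function of $|X|$ tending to infinity. Random families
show that $\dens(A)^2$ cannot be replaced by a larger quantity.

Let us mention the closest earlier work. N. Alon \cite{Al} studied the easier variant of these problems for graphs in which differences
are replaced by symmetric differences. N. de Rancourt, P. Dodos and K. Tyros \cite{RDT} proved that extremal families for the quadratic
problem are pseudorandom. R. Zelada \cite{Ze} verified a restricted case of the conjecture, and constructed polynomial maps for which
correlation bounds of the form ``$\delta^2-\ee$" fail.

The proof of Theorem \ref{t3} has three steps. First we show that, for large $r$, the quantity $\Lambda_{m,r}(A)$ only sees the part of
the indicator of $A$ which is insensitive to \textit{switches}, that is, to exchanging two vertices between the edges of an induced
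matching of size two. This part plays a role similar to that of the insensitive sets in \cite{Pol,DKT}. Next we show that a function
insensitive to switches depends, locally, only on the degree sequence. This replaces the space of hypergraphs by an abelian group.
Finally we use a spectral argument, modeled on those in \cite{Fu,KMF}, in which de Finetti's Theorem controls the infinitely many
coordinates of this group.

As in \cite{DKT}, all averages over $\gn$ are taken with respect to the uniform measure. The proof uses compactness, and we do not
extract a bound for $N$. We treat only two letters. A simple example, given after the deduction of Theorem \ref{t3} in Section 4,
shows why the argument does not reach the case ``$r=0$".


\section{Background material}

For $f,g\colon\gn\to\mathbb{R}$ we set $\langle f,g\rangle=\ave_{H\in\gn}f(H)g(H)$ and $\|f\|=\langle f,f\rangle^{1/2}$.
The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$. The implied estimates may depend on $d$ and on the auxiliary vertex sets
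in use, which are always fixed before $n$, but not on the bounded functions being averaged. The \textit{degree} of a vertex is the
number of edges containing it.

Let $V$ be a finite set, $w$ a $d$-graph on $V$, $\iota\colon V\to[n]$ an injection and $G\in\gn$. We set
\[ \iota^*G=\{e\in K(V):\iota(e)\in G\} \ \ \text{ and } \ \ G^{\iota,w}=\big(G\setminus K(\iota(V))\big)\cup\{\iota(e):e\in w\}. \]
So $G^{\iota,w}$ is the result of ``planting" an induced copy of $w$ in $G$. When $G$ and $\iota$ are chosen uniformly and independently,
we write $\G_w$ for $G^{\iota,w}$. \textit{For $d$-graphs on the same set $V$ we always use the same pair $(G,\iota)$.} The joint
distribution of $\G_{w_1},\dots,\G_{w_t}$ does not change if one bijection of $V$ is applied to all of $w_1,\dots,w_t$.

Let $M$ be a matching of $r$ edges on $[m]$ and let $K=K([m])$. For $f,g\colon\gn\to\mathbb{R}$ we set
\[ \Lambda_{m,r}(g,f)=\ave\, g(\G_M)f(\G_K), \]
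so that $\Lambda_{m,r}(A)=\Lambda_{m,r}(\one_A,\one_A)$.

Let $\tor=\mathbb{R}/\zz$ and $e(\theta)=\exp(2\pi i\theta)$. By $\mathcal{P}$ we denote the compact space of Borel probability measures
on $\tor$, and we write $\hmu(x)=\int e(x\theta)\,d\mu(\theta)$ for $\mu\in\mathcal{P}$ and $x\in\zz$. Let $\Gamma$ be the group of
finitely supported integer sequences $b=(b_v)_{v\meg 1}$ whose sum is divisible by $d$. We will need the following combination of two
classical results.
\begin{prop} \label{p4}
Let $\psi$ be a positive definite function on $\Gamma$ which is invariant under finite permutations of the coordinates. Then there is a
finite nonnegative Borel measure $\sigma$ on $\mathcal{P}$ such that $\psi(b)=\int\prod_v\hmu(b_v)\,d\sigma(\mu)$ for every $b\in\Gamma$.
\end{prop}
\begin{proof}
Extend $\psi$ by zero to the group of all finitely supported integer sequences. The extension is positive definite, as one sees by splitting
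any finite set into cosets of $\Gamma$. By Bochner's Theorem \cite[\S 1.4]{Ru} it is the Fourier transform of a unique finite nonnegative
measure $\nu$ on $\tor^{\infty}$. By uniqueness, $\nu$ is invariant under finite permutations of the coordinates. By de Finetti's Theorem
\cite{HS}, every such measure has the form $\int\mu^{\otimes\infty}\,d\sigma(\mu)$.
\end{proof}
We will also use Weyl's Theorem \cite{We}: if $p$ is a nonconstant real polynomial with irrational leading coefficient, then
$\ave_{j\in[J]}\,e(p(j))\to 0$ as $J\to\infty$.


\section{Preliminary tools}

This section contains three lemmas which do not involve the family $A$. The first says that the part of a planted configuration on which
several $d$-graphs agree cannot be detected. Its proof is a standard second moment computation; estimates of this kind for words appear
in \cite{Pol}.
\begin{lem} \label{l5}
Let $U\subseteq V$ be finite sets and let $w_1,\dots,w_t$ be $d$-graphs on $V$ which agree outside $K(U)$. Regard $w_1[U],\dots,w_t[U]$
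as $d$-graphs on $U$. Then the total variation distance between the distributions of $(\G_{w_i})_{i=1}^t$ and
$(\G_{w_i[U]})_{i=1}^t$ is $o(1)$. In particular, for every $w$ the distribution of $\G_w$ is within $o(1)$ of the uniform one.
\end{lem}
\begin{proof}
Let $S=K(V)\setminus K(U)$ and $c=w_1\cap S$. Given $(G,\iota)$, let $\kappa$ be the restriction of $\iota$ to $U$ and let
$G'=(G\setminus\iota(S))\cup\iota(c)$. Then $G^{\iota,w_i}=(G')^{\kappa,w_i[U]}$ for every $i$. So it suffices to show that the pair
$(G',\kappa)$ is nearly uniformly distributed. Its density with respect to the uniform distribution is
\[ p(H,\kappa)=2^{|S|}\,\prob_{\iota}\big(\iota^*H\cap S=c\big), \]
where $\iota$ is a uniformly random injection extending $\kappa$. We have $\ave p=1$. Two independent extensions $\iota,\iota'$ send
$V\setminus U$ to disjoint sets with probability $1-O(1/n)$. In that case $\iota(S)$ and $\iota'(S)$ are disjoint, because every member
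of $S$ meets $V\setminus U$. Hence $\ave p^2=1+O(1/n)$, and so $\ave|p-1|=o(1)$. For the last assertion take $t=1$ and $U=\varnothing$.
\end{proof}
The second lemma says that, given the planted hypergraph, the positions of two disjoint pieces of it behave as if they were independent.
We use the four-cycle argument from the theory of quasirandom graphs \cite{CGW}.
\begin{lem} \label{l6}
Let $w_1,w_2$ be $d$-graphs on disjoint sets $U_1,U_2$, and regard $w=w_1\cup w_2$ as a $d$-graph on $U_1\cup U_2$. For $i\in\{1,2\}$
let $a_i(H,\kappa)\in[-1,1]$ be defined for all $H\in\gn$ and all injections $\kappa\colon U_i\to[n]$, and set
\[ \bar a_i(H)=2^{|K(U_i)|}\,\ave_{\kappa}\,\one[\kappa^*H=w_i]\,a_i(H,\kappa). \]
Then $\ave\, a_1(\G_w,\iota|_{U_1})\,a_2(\G_w,\iota|_{U_2})=\langle\bar a_1,\bar a_2\rangle+o(1)$.
\end{lem}
\begin{proof}
Let $S$ be the set of members of $K(U_1\cup U_2)$ which meet both $U_1$ and $U_2$. For injections $\kappa_i\colon U_i\to[n]$ set
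$W(H,\kappa_1,\kappa_2)=2^{|S|}$ if their images are disjoint and $H$ contains no edge of $(\kappa_1\cup\kappa_2)(S)$, and set $W=0$
otherwise. Also let $b_i(H,\kappa)=2^{|K(U_i)|}\one[\kappa^*H=w_i]\,a_i(H,\kappa)$. The pair $(\G_w,\iota)$ is uniformly distributed
among the pairs $(H,\iota)$ with $\iota^*H=w$. Therefore the left-hand side equals
\[ \ave\, b_1(H,\kappa_1)\,b_2(H,\kappa_2)\,W(H,\kappa_1,\kappa_2)+O(1/n), \]
where $H,\kappa_1,\kappa_2$ are uniform and independent. Replacing $W$ by $1$ gives $\langle\bar a_1,\bar a_2\rangle$. The functions
$b_1,b_2$ are $O(1)$. So, by two applications of the Cauchy--Schwarz inequality, the fourth power of the error made by this replacement
is at most a constant times
\[ \ave\prod_{\alpha,\alpha'\in\{0,1\}}\big(W(H,\kappa_1^{\alpha},\kappa_2^{\alpha'})-1\big), \]
where $\kappa_1^0,\kappa_1^1,\kappa_2^0,\kappa_2^1$ are independent. With probability $1-O(1/n)$ these four injections have pairwise
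disjoint images. The four factors then depend on pairwise disjoint sets of edges of $H$, and each has mean zero. So this average is $O(1/n)$.
\end{proof}
The third lemma contains the arithmetic part of the argument. We set
\begin{equation} \label{e1}
P(m)=\binom{m-1}{d-1}-1.
\end{equation}
This is an integer-valued polynomial of degree $d-1$, and $(d-1)!\,P$ has integer coefficients.
\begin{lem} \label{l7}
Let $\mu\in\mathcal{P}$. There is an integer $Q_0\meg 1$ such that for every positive multiple $Q$ of $Q_0$ the averages
$\ave_{j\in[J]}\,\hmu\big(P(Qj)\big)^{Qj}$ converge, as $J\to\infty$, either to $0$ or to $1$.
\end{lem}
\begin{proof}
Assume first that $|\hmu(q)|=1$ for some integer $q\meg 1$. Then $\mu$ is supported on a coset $\theta+\frac1q\zz$. Hence
$\hmu(x)=e(\theta x)\phi(x)$, where $\phi$ has period $q$ and each $\phi(x)$ is a convex combination of $q$-th roots of unity.
If $q\cdot d!$ divides $Q$, then $P(Qj)\equiv P(0) \pmod q$, and so
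\[ \hmu\big(P(Qj)\big)^{Qj}=e\big(\theta\, Qj\,P(Qj)\big)\,\phi\big(P(0)\big)^{Qj}. \]
If $|\phi(P(0))|<1$, then this tends to $0$. Otherwise $\phi(P(0))$ is a $q$-th root of unity and the last factor equals $1$.
In this case the averages tend to $0$ by Weyl's Theorem when $\theta$ is irrational. When $\theta$ is rational they equal $1$,
provided that $Q$ is also divisible by the denominator of $\theta$.

Now assume that $|\hmu(q)|<1$ for every $q\neq 0$. We will show that the limit is $0$ for every $Q\meg 1$. Set
$\rho(x)=(1-|\hmu(x)|^2)^{1/2}$. Since
\[ 2\rho(x)^2=\iint\big|e\big(x(\theta-\theta')\big)-1\big|^2\,d\mu(\theta)\,d\mu(\theta'), \]
the triangle inequality gives
\begin{equation} \label{e2}
\rho(x\pm y)\mik\rho(x)+\rho(y).
\end{equation}
Fix an integer $\ell\meg d$. The polynomial $j\mapsto P(Qj)$ has degree $d-1$, so its divided difference at any $d$ points equals its
leading coefficient. Hence, for all $h_1<\dots<h_d$ in $[\ell]$ there are integers $c_1,\dots,c_d$ and $q\neq 0$ such that
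$\sum_i c_iP(Q(j+h_i))=q$ for every $j$. By \eqref{e2},
\[ 0<\rho(q)\mik\sum_{i=1}^d|c_i|\,\rho\big(P(Q(j+h_i))\big). \]
There are finitely many choices of $h_1,\dots,h_d$. So there is $0<\eta<1$ such that, among any $\ell$ consecutive integers $j$, at most
$d-1$ satisfy $\rho(P(Qj))<\eta$. For every other $j$ the $j$-th term has modulus at most $(1-\eta^2)^{Qj/2}$. Thus the limit superior
of the moduli of the averages is at most $(d-1)/\ell$. Since $\ell$ is arbitrary, the lemma follows.
\end{proof}


\section{Proof of Theorem \ref{t3}}

Both parts of the theorem are consequences of the following description of the limiting correlations.
\begin{prop} \label{p8}
Let $A_n\subseteq\gn$ be given for infinitely many $n$. After passing to a subsequence, the limits $\delta=\lim_n\dens(A_n)$ and
$\lambda_{m,r}=\lim_n\Lambda_{m,r}(A_n)$ exist for all $r\meg 1$ and $m\meg dr$, and there is a finite nonnegative measure $\sigma$ on
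$\mathcal{P}$ such that
\begin{equation} \label{e3}
\lambda_{m,r}=\delta^2+\int\hmu\big(P(m)\big)^{dr}\,\hmu\big(P(m)+1\big)^{m-dr}\,d\sigma(\mu)+\ee_{m,r},
\end{equation}
where $P$ is as in \eqref{e1} and $\sup_{m\meg dr}|\ee_{m,r}|\to 0$ as $r\to\infty$.
\end{prop}
\begin{proof}[Proof of Theorem \ref{t3} assuming Proposition \ref{p8}]
Each of the two assertions remains true when $N$ is increased, so we may treat them separately.

Suppose that (a) fails for every $N$. Applying Proposition \ref{p8} to a sequence of counterexamples, we get
$\lambda_{m,m/d}\mik\delta^2-\ee$ for every multiple $m$ of $d$ with $m\meg m_0$. By \eqref{e3}, for every positive multiple $Q$ of $d$,
\[ \liminf_{J\to\infty}\int\mathrm{Re}\,\ave_{j\in[J]}\,\hmu\big(P(Qj)\big)^{Qj}\,d\sigma(\mu)\mik-\ee. \]
The integrands are bounded by $1$ in modulus. Take $Q=i!$ and apply Fatou's lemma, first as $J\to\infty$ and then as $i\to\infty$.
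By Lemma \ref{l7}, the limit inferior of the left-hand side is nonnegative. This is a contradiction.

Suppose that (b) fails for every $N$. Then we get, in the same way, $\lambda_{F(R),r}\mik\delta^2-\ee$ whenever $R<r\mik 2R$.
Write $m=F(R)$ and let $I_R(\mu)$ be the average, over $R<r\mik 2R$, of the integrand in \eqref{e3}. By dominated convergence, we reach
a contradiction once we show that $I_R(\mu)$ tends to $0$ or to $1$ for every $\mu$.

If $\mu$ is not a point mass, then $\rho(1)>0$, where $\rho$ is as in the proof of Lemma \ref{l7}. Inequality \eqref{e2} holds for
every $\mu$, so one of $\rho(P(m))$ and $\rho(P(m)+1)$ is at least $\rho(1)/2$. Both exponents $dr$ and $m-dr$ are at least $dR$,
and therefore $I_R(\mu)\to 0$. If $\mu$ is the point mass at $\theta$, then the integrand equals
$e\big(d\theta\big(\binom{m}{d}-r\big)\big)$. Hence $I_R(\mu)=1$ when $d\theta=0$ in $\tor$, and $I_R(\mu)\to 0$ otherwise.
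\end{proof}
The averaging over highly divisible $m$ cannot give the same bound when $r=0$. Indeed, let $d=2$, split $[n]$ into three nearly equal
parts, and let $A$ consist of the graphs with an even number of edges joining different parts. Then $\dens(A)=1/2$. If $X$ has $a,b,c$
vertices in the three parts, then $K(X)$ has $ab+bc+ca$ such edges. When $|X|$ is even, this number is even only if $a,b,c$ are all even.
So $\lim_n\Lambda_{m,0}(A)$ tends to $1/8$, and not to $1/4$, as $m\to\infty$ through even values.

\subsection{Proof of Proposition \ref{p8}}

Let $s$ be the $d$-graph on $[2d]$ with edges $\{1,\dots,d\}$ and $\{d+1,\dots,2d\}$, and let $s'$ be its image under the transposition
of $1$ and $d+1$. Let $\beta=2^{-|K([2d])|}$. For $g\colon\gn\to\mathbb{R}$ we define
\begin{equation} \label{e4}
Dg(H)=\beta^{-1}\,\ave_{\kappa}\,\one[\kappa^*H=s]\,\big(g(H^{\kappa,s'})-g(H)\big) \ \ \text{ and } \ \ Lg=g+\frac{\beta}{2}Dg,
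\end{equation}
where $\kappa$ ranges over all injections from $[2d]$ to $[n]$. The pairs $(\G_s,\G_{s'})$ and $(\G_{s'},\G_s)$ have the same distribution.
Hence
\begin{align} \label{e5}
\langle h,Dg\rangle & =\ave\, h(\G_s)\big(g(\G_{s'})-g(\G_s)\big) \\
& =-\tfrac12\,\ave\,\big(h(\G_{s'})-h(\G_s)\big)\big(g(\G_{s'})-g(\G_s)\big). \notag
\end{align}
Thus $I+\beta D$ is a self-adjoint Markov operator, and $L$ is its average with the identity. It follows that $L$ is self-adjoint with
spectrum in $[0,1]$, that it preserves means, and that it maps $[0,1]$-valued functions to $[0,1]$-valued functions.

The next lemma is the place where the missing matching is exploited.
\begin{lem} \label{l9}
Let $r\meg 2$ and $m\meg dr$. For all $f,g\colon\gn\to[0,1]$ we have
\[ |\Lambda_{m,r}(Lg,f)-\Lambda_{m,r}(g,f)|\mik r^{-1/2}+o(1). \]
\end{lem}
\begin{proof}
Let $t=\lfloor r/2\rfloor$. Select $t$ disjoint pairs of edges of the matching $M$, and let $U_1,\dots,U_t$ be their vertex sets.
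Identify each $U_i$ with $[2d]$ so that $M[U_i]$ becomes $s$, and let $M_i$ be obtained from $M$ by replacing this copy of $s$ with $s'$.
Set $\Delta_i=g(\G_{M_i})-g(\G_M)$. A transposition of $[m]$ sends $M$ to $M_i$ and fixes $K$. Therefore
\begin{equation} \label{e6}
\ave\,\Delta_i\,f(\G_K)=0 \ \text{ for every } i\in[t].
\end{equation}

Let $Z=Dg(\G_M)$. We claim that, for $i\neq j$, each of the quantities $\ave Z^2$, $\ave\Delta_iZ$ and $\ave\Delta_i\Delta_j$ equals
$\|Dg\|^2+o(1)$. Notice that $|Dg|\mik\beta^{-1}$, so Lemma \ref{l5} can be applied to all three. For the first we use that lemma with
$U=\varnothing$. For the second we use it with $U=U_i$, and then the first equality in \eqref{e5} with $h=Dg$. For the third we use it with
$U=U_i\cup U_j$, and then Lemma \ref{l6} with $a_1(H,\kappa)=a_2(H,\kappa)=g(H^{\kappa,s'})-g(H)$, for which $\bar a_1=\bar a_2=Dg$.

Expanding the square and using $|\Delta_i|\mik 1$, we obtain
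\[ \ave\Big(\frac1t\sum_{i=1}^t\Delta_i-Z\Big)^2\mik\frac1t+o(1). \]
By \eqref{e6} and the Cauchy--Schwarz inequality, $|\Lambda_{m,r}(Dg,f)|=|\ave Zf(\G_K)|\mik t^{-1/2}+o(1)$.
Since $t\meg r/3$ and $\beta\mik 1$, the result follows from \eqref{e4}.
\end{proof}
Now let $(A_n)$ be as in Proposition \ref{p8} and set $f_n=\one_{A_n}$. By a diagonal argument we may assume that the limits $\delta$
and $\lambda_{m,r}$ exist, and that so does $\alpha_j=\lim_n\langle f_n,L^jf_n\rangle$ for every $j\meg 0$. We first replace $f_n$ by a
function which is insensitive to switches.
\begin{lem} \label{l10}
There exist functions $g_n\colon\gn\to[0,1]$ with mean $\dens(A_n)$ such that
\begin{enumerate}
\item[(a)] $\ave|g_n(\G_s)-g_n(\G_{s'})|\to 0$ as $n\to\infty$, and
\item[(b)] $\sup_{m\meg dr}\limsup_n|\Lambda_{m,r}(f_n,f_n)-\Lambda_{m,r}(g_n,g_n)|\to 0$ as $r\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
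Since the spectrum of $L$ lies in $[0,1]$, the sequence $(\alpha_j)$ is nonnegative and nonincreasing. Let $\alpha$ be its limit.
Choose $j_n\to\infty$ so slowly that
\[ \max_{j\mik 2j_n+1}|\langle f_n,L^jf_n\rangle-\alpha_j|\to 0, \]
and set $g_n=L^{j_n}f_n$. By \eqref{e5},
\[ \frac{\beta}{4}\,\ave\big(g_n(\G_s)-g_n(\G_{s'})\big)^2=\langle f_n,L^{2j_n}f_n\rangle-\langle f_n,L^{2j_n+1}f_n\rangle\to 0. \]
This proves (a). Moreover, expanding the square, we see that for every fixed $j$
\begin{equation} \label{e7}
\|L^jf_n-g_n\|\to\eta_j:=(\alpha_{2j}-\alpha)^{1/2}.
\end{equation}

Fix $r\meg 2$ and $m\meg dr$. We claim that for any functions $h_n\colon\gn\to[0,1]$ we have
\begin{equation} \label{e8}
\Lambda_{m,r}(g_n,Dh_n)\to 0.
\end{equation}
Let $V$ be the disjoint union of $[m]$ and a copy $U$ of $[2d]$. Let $c$ be a uniformly random set of members of $K(V)$ which meet both
$[m]$ and $U$. Expand $Dh_n(\G_K)$ by \eqref{e4}. With probability $1-O(1/n)$ the image of $\kappa$ is disjoint from that of $\iota$,
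and then the weight $\beta^{-1}\one[\kappa^*G=s]$ amounts to planting $s$ along $\kappa$. Hence
\[ \Lambda_{m,r}(g_n,Dh_n)=\ave_c\,\ave\, g_n(\G_{M\cup c\cup s})\big(h_n(\G_{K\cup c\cup s'})-h_n(\G_{K\cup c\cup s})\big)+o(1). \]
The transposition which exchanges $s$ and $s'$ preserves the distribution of $c$. So the main term equals
\[ \ave_c\,\ave\,\big(g_n(\G_{M\cup c\cup s'})-g_n(\G_{M\cup c\cup s})\big)\,h_n(\G_{K\cup c\cup s}). \]
Its modulus is at most $\ave_c\,\ave|g_n(\G_{M\cup c\cup s'})-g_n(\G_{M\cup c\cup s})|$, which tends to $0$ by Lemma \ref{l5} and part (a).
This proves \eqref{e8}.

Finally, fix $j$ and consider the values of $\Lambda_{m,r}$ at the five pairs
\[ (f_n,f_n), \ \ (L^jf_n,f_n), \ \ (g_n,f_n), \ \ (g_n,L^jf_n), \ \ (g_n,g_n). \]
As $n\to\infty$, the limits superior of the four consecutive differences are, in modulus, at most $jr^{-1/2}$, $\eta_j$, $0$ and $\eta_j$.
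The first bound follows from Lemma \ref{l9} and the third from \eqref{e8}. The other two follow from \eqref{e7}, because $\G_M$ and $\G_K$
are nearly uniform by Lemma \ref{l5}. The total $jr^{-1/2}+2\eta_j$ does not depend on $m$, and $\eta_j\to 0$. This proves (b).
\end{proof}
We fix such functions $g_n$. Passing to a further subsequence, we may assume that
\[ C(w,w')=\lim_n\ave\, g_n(\G_w)g_n(\G_{w'}) \]
exists for every pair $w,w'$ of $d$-graphs on a common finite set. For such a pair we write $w\sim w'$ if
$\ave|g_n(\G_w)-g_n(\G_{w'})|\to 0$. This is an equivalence relation, and $C(w,w')$ depends only on the classes of $w$ and $w'$.
By Lemma \ref{l5}, whenever $w$ and $w'$ agree outside $K(U)$ we have
\begin{equation} \label{e9}
C(w,w')=C(w[U],w'[U]), \ \ \text{ and } \ \ w\sim w' \ \Leftrightarrow \ w[U]\sim w'[U].
\end{equation}

The following lemma is a relative of the classical fact that graphs with equal degrees are connected by switches; see, e.g., \cite{Ha}.
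We may only use induced switches, but \eqref{e9} allows us to add auxiliary vertices.
\begin{lem} \label{l11}
Let $w,w'$ be $d$-graphs on $V$ such that every vertex has the same degree in $w$ as in $w'$. Then $w\sim w'$.
\end{lem}
\begin{proof}
The two $d$-graphs have the same number $p$ of edges, and we may assume that $p\meg 1$. Add to both of them the same perfect matching,
with $(d-1)p+1$ edges, of a new set $Y$. By \eqref{e9} it suffices to show that the enlarged $d$-graphs are equivalent.

Consider any $d$-graph on $V\cup Y$ in which every vertex of $Y$ has degree one. Call an edge \textit{free} if it is contained in $Y$.
A free edge $e'$ meets no other edge. So, if $e$ is another edge, then $e$ and $e'$ are the only edges inside $e\cup e'$. By \eqref{e9} and
Lemma \ref{l10}(a), exchanging a vertex of $e$ with a vertex of $e'$ in these two edges produces an equivalent $d$-graph. Such a move
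preserves all degrees.

For each edge of $w$ we perform $d-1$ moves, with $d-1$ different free edges, each of which takes one vertex of $V$ out of that edge.
We arrive at a $d$-graph $u$ with one free edge and $dp$ further edges, each having exactly one vertex in $V$. Let $u'$ be obtained
from $w'$ in the same way. The degrees of $u$ and $u'$ agree, and so $u'$ is the image of $u$ under a permutation of $Y$.

Regard the vertices of $Y$ as occupying fixed slots in the edges of $u$. One move exchanges the occupant of any slot of the free edge with
the occupant of any slot outside it. Since $d\meg 2$ and $p\meg 1$, there are slots of both kinds, and so these transpositions generate all
permutations of the slots. Hence $u\sim u'$.
\end{proof}
It remains to turn the dependence on degrees into a positive definite function on $\Gamma$.
\begin{lem} \label{l12}
There is a function $\gamma\colon\Gamma\to[0,1]$, invariant under finite permutations of the coordinates, with the following properties.
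\begin{enumerate}
\item[(a)] If $w,w'$ are $d$-graphs on $[m]$ and $b_v=\deg_{w'}(v)-\deg_w(v)$, then $C(w,w')=\gamma(b)$.
\item[(b)] The function $\gamma-\delta^2$ is positive definite.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X$ be a finite set of positive integers and let $Y$ be a finite set of auxiliary vertices. We say that a $d$-graph on $X\cup Y$ is
\textit{pendant} if every vertex of $Y$ has degree one and no edge has more than one vertex in $X$. Its \textit{type} is the vector of
degrees of the vertices of $X$. For a vector $a$ of nonnegative integers let $|a|$ be the sum of its entries. A pendant $d$-graph of type $a$
exists if and only if $|Y|-(d-1)|a|$ is a nonnegative multiple of $d$. By Lemma \ref{l11}, any two pendant $d$-graphs on $X\cup Y$ of the
same type are equivalent.

Let $b\in\Gamma$, let $X_b$ be its support, and let $b^+$ and $b^-$ be its positive and negative parts. Let $Y_b$ be a set of
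$(d-1)\max\{|b^+|,|b^-|\}$ auxiliary vertices. Since $|b^+|\equiv|b^-|\pmod d$, there are pendant $d$-graphs $u_b^-$ and $u_b^+$ on
$X_b\cup Y_b$ of types $b^-$ and $b^+$. We set $\gamma(b)=C(u_b^-,u_b^+)$. This does not depend on the choices made, and it is invariant
under finite permutations of the coordinates.

We claim that if $u,u'$ are pendant $d$-graphs on $X\cup Y$ of types $a,a'$, then
\begin{equation} \label{e10}
C(u,u')=\gamma(a'-a).
\end{equation}
Set $b=a'-a$. Both $(d-1)|a|$ and $(d-1)|a'|$ are congruent to $|Y|$ modulo $d$, so $b\in\Gamma$. Let $a^0$ be the coordinatewise minimum of
$a$ and $a'$. Then $|Y|-|Y_b|-(d-1)|a^0|$ equals $|Y|-(d-1)\max\{|a|,|a'|\}$, which is a nonnegative multiple of $d$. Hence we may take
$Y_b\subseteq Y$ and select a pendant $d$-graph $u^0$ on $X\cup(Y\setminus Y_b)$ of type $a^0$. We have $u\sim u^0\cup u_b^-$ and
$u'\sim u^0\cup u_b^+$. Every edge of $u^0$ meets $Y\setminus Y_b$. So \eqref{e9}, with $U=X_b\cup Y_b$, gives \eqref{e10}.

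To prove (a), let $X=[m]$ and let $|Y|$ be a sufficiently large multiple of $d$. Add the same perfect matching of $Y$ to $w$ and to $w'$.
By \eqref{e9}, this does not change $C(w,w')$. The degree sums of $w$ and $w'$ are divisible by $d$. Hence, by Lemma \ref{l11}, the enlarged
$d$-graphs are equivalent to pendant $d$-graphs with the same degrees. Now apply \eqref{e10}.

To prove (b), let $b^1,\dots,b^t\in\Gamma$ be supported in a finite set $X$. Choose $a\in\Gamma$, supported in $X$, such that all the vectors
$a+b^i$ are nonnegative. If $|Y|$ is a sufficiently large multiple of $d$, then there are pendant $d$-graphs $u_1,\dots,u_t$ on $X\cup Y$ of
types $a+b^1,\dots,a+b^t$. By Lemma \ref{l5}, $\ave\, g_n(\G_{u_i})\to\delta$ for every $i$. So, by \eqref{e10}, the matrix
$\big(\gamma(b^j-b^i)-\delta^2\big)_{i,j}$ is the limit of the covariance matrices of the random vectors $\big(g_n(\G_{u_i})\big)_{i=1}^t$.
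It is therefore positive semidefinite.
\end{proof}
\begin{proof}[Proof of Proposition \ref{p8}]
Let $\gamma$ be as in Lemma \ref{l12}, and let $\sigma$ be the measure obtained by applying Proposition \ref{p4} to $\gamma-\delta^2$.
Passing from the matching $M$ to the clique $K$ raises the degree of each of the $dr$ matched vertices by $P(m)$, and the degree of each
of the other $m-dr$ vertices by $P(m)+1$. Hence, by Lemma \ref{l12}(a),
\[ \lim_n\Lambda_{m,r}(g_n,g_n)=C(M,K)=\delta^2+\int\hmu\big(P(m)\big)^{dr}\,\hmu\big(P(m)+1\big)^{m-dr}\,d\sigma(\mu). \]
By Lemma \ref{l10}(b), the difference $\ee_{m,r}=\lambda_{m,r}-C(M,K)$ tends to $0$ as $r\to\infty$, uniformly in $m$. This is \eqref{e3}.
\end{proof}


\end{document}
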